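# Short proofs of the uniform zoo equivalences, with corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders used nonstandard analysis and term extraction to obtain explicit equivalences between Feferman's search operator and uniform versions of several weak principles of reverse mathematics. We give direct intuitionistic proofs of a few lines each. In three of the four main cases, a single output of the given functional already bounds the search. Two of the four original statements are false as printed. We show this and prove corrected versions.

## 1. Introduction

Let $(\mu^2)$ assert the existence of a functional $\mu$ satisfying
$$\mathsf{MU}(\mu):\qquad \forall h\,\big(\exists n\ h(n)=0\ \to\ h(\mu(h))=0\big).$$
The main result of Sanders [S] is that uniform versions of four principles are explicitly equivalent to $(\mu^2)$ over Kohlenbach's system $\mathsf{RCA}_0^\omega$. The principles assert the existence of $\Pi^0_1$-generics, 1-generics, hyperimmune functions and non-computable functions (Theorems 3.3, 3.8, 3.10 and 3.11). Section 4.1 of [S] refines this to intuitionistic logic, and six further principles are treated in remarks. I follow the arXiv text of [S] and have not compared it with the journal version.

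**Known proofs.** The proofs in [S] follow a template from [S0]. They derive a transfer principle in nonstandard arithmetic, put the implication in normal form, and apply the term extraction theorem of [BBS]. The intuitionistic version requires a second nonstandard system.

The other established method is Grilliot's trick [G], as formalised by Kohlenbach [K]. One exhibits a discontinuity, uses extensionality to decide existential statements, and obtains $\mu$ by quantifier-free choice. The two methods are compared in [S1]. I know of no shorter published proof of these results, and of no published correction.

**What is new.**

1. For the first three principles, we apply the functional to one instance and read off a bound for the search. No discontinuity, extensionality, choice or classical logic is used. Unlike the terms in [S], ours need no extensionality functional.
2. For the fourth, we use Sanders's diagonal instance, which is a case of Grilliot's trick, and write down the term directly. Here the extensionality functional cannot be omitted.
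3. Theorems 3.3 and 3.8 of [S] are **false as printed**: one principle is provable in the base theory and the other is refutable. We prove these two theorems in corrected form, and Theorems 3.10 and 3.11 as stated.

Section 3 contains the entire proof of the main theorem. Section 4 justifies the corrections, and Section 5 treats the six further principles.

## 2. The theorem

Let $\mathsf B$ be $\mathsf{E\text{-}PRA}^\omega$ with intuitionistic logic. It has $\lambda$-abstraction, number-valued primitive recursion with parameters of any type, and quantifier-free induction. It is contained in both $\mathsf{E\text{-}HA}^\omega$ and $\mathsf{RCA}_0^\omega$. The latter adds classical logic and the choice schema $\mathsf{QF\text{-}AC}^{1,0}$.

Strings are binary unless stated otherwise, and $\preceq$ is the prefix relation. A set of strings is *dense* if every string has an extension in it. The code of a tuple is at least as large as its entries. For an oracle $X:\mathbb N\to\mathbb N$, let $\varphi_e^X$ be the $e$-th partial $X$-computable function and $W_e^X$ the $e$-th $X$-c.e. set of strings. Put
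$$D_i^f=\{\sigma:\forall k\ f(k,i,\sigma)\ne0\}.$$

We consider four properties of a functional $\Phi$.

- $\mathsf{U\Pi^0_1G}(\Phi)$: whenever all $D_i^f$ are dense, $\Phi(f)=(G,w)$ satisfies $G\in2^{\mathbb N}$, $w(i)\prec G$ and $w(i)\in D_i^f$ for all $i$.
- $\mathsf{U1G}(\Phi)$: for all $X$ and $e$, with $\Phi(X)=(Y,p,q)$, either $Y{\restriction}p(e)\in W_e^X$ or no extension of $Y{\restriction}q(e)$ lies in $W_e^X$.
- $\mathsf{UHYP}(\Phi)$: for all $X,e,k$, with $\Phi(X)=(g,w)$ and $n=w(e,k)$, we have $n\ge k$, and $\varphi_e^X(n)<g(n)$ if the computation halts.
- $\mathsf{UNCS}(\Phi)$: for all $X$ and $e$, with $\Phi(X)=(g,w)$ and $n=w(e)$, we have $\varphi_e^X(n)\ne g(n)$ if the computation halts.

The last two are as in [S]. In the first, we have removed an additional input that witnesses density. In the second, the sets to be met or avoided are the $X$-c.e. ones, as in the usual definition of 1-genericity.

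An *extensionality functional* for $\Phi$ is a $\Xi$ such that, whenever $X$ and $Y$ agree below $\Xi(X,Y,k)$, the outputs $\Phi(X)$ and $\Phi(Y)$ agree below $k$ in each component. In $\mathsf{RCA}_0^\omega$ one always exists, by extensionality and $\mathsf{QF\text{-}AC}^{1,0}$. In [S], an implication is *explicit* if a term converts one functional into the other, possibly using such a $\Xi$.

**Theorem 1.** *For each of the four properties $P$ there are closed terms $s,t$ such that $\mathsf B$ proves*
$$\mathsf{MU}(\mu)\to P(s(\mu))\qquad\text{and}\qquad P(\Phi)\to\mathsf{MU}(t(\Phi)),$$
*except that for $\mathsf{UNCS}$ the term $t$ also takes an extensionality functional for $\Phi$. In particular, each principle $\exists\Phi\,P(\Phi)$ is explicitly equivalent to $(\mu^2)$ over $\mathsf{RCA}_0^\omega$.*

## 3. Proof of Theorem 1

### From $\Phi$ to $\mu$

Write $Z_h(m)$ for the decidable statement "$h$ has a zero below $m$". It suffices to give a term $b(h)$ such that $Z_h(b(h))$ holds whenever $h$ has a zero, since bounded search then gives $\mu(h)$. Each term below is defined for all $h$. To verify it, we assume that $h$ has a zero.

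**$\mathsf{U\Pi^0_1G}$.** Let $f_h(k,i,\sigma)$ be $1$ if $Z_h(|\sigma|)$, and $h(k)$ otherwise. Since $h$ has a zero,
$$D_i^{f_h}=\{\sigma:Z_h(|\sigma|)\}.$$
This set contains all sufficiently long strings, so it is dense. With $\Phi(f_h)=(G,w)$, take $b(h)=|w(0)|$.

**$\mathsf{U1G}$.** Fix $e$ with $W_e^X=\{\sigma:Z_X(|\sigma|)\}$ for all $X$, and let $\Phi(h)=(Y,p,q)$. The set $W_e^h$ is dense, so the second alternative in $\mathsf{U1G}$ fails. Take $b(h)=p(e)$.

**$\mathsf{UHYP}$.** Let $e$ be the program that ignores its input and returns the least zero of its oracle. With $\Phi(h)=(g,w)$, take $b(h)=g(w(e,0))$.

**$\mathsf{UNCS}$.** Let $e$ be the program that ignores its input and returns the first nonzero value of its oracle, minus one. Let $\mathbf 0$ be the zero function, and put $\Phi(\mathbf 0)=(g,w)$ and $n=w(e)$. Define
$$X_h(j)=\begin{cases}g(n)+1&\text{if }h(j)=0,\\0&\text{otherwise.}\end{cases}$$
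Then $\varphi_e^{X_h}(n)=g(n)$, so $\Phi(X_h)$ cannot retain both values $w(e)$ and $g(n)$. Thus it differs from $\Phi(\mathbf 0)$ below $k=\max(e,n)+1$. Hence $X_h$ differs from $\mathbf 0$ below $b(h)=\Xi(X_h,\mathbf 0,k)$, which says exactly that $Z_h(b(h))$. This step is intuitionistically valid because agreement below a bound is decidable.

### From $\mu$ to $\Phi$

These are the standard constructions. Eliminating quantifiers from the inside with $\mu$ makes every arithmetical formula equivalent to an equation between terms. So classical logic and induction hold for arithmetical formulas, and their least witnesses are given by terms.

For an arithmetical family of dense sets $D_i$, let
$$\sigma_0=\langle\rangle,\qquad \sigma_{i+1}=\text{the least }\sigma\succeq\sigma_i0\text{ in }D_i.\tag{1}$$
Put $G(n)=\sigma_{n+1}(n)$ and $w(i)=\sigma_{i+1}$. With $D_i=D_i^f$, this gives $\mathsf{U\Pi^0_1G}$.

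For $\mathsf{U1G}$, apply (1) to the dense sets
$$D_e=\{\sigma:\sigma\in W_e^X\text{ or no extension of }\sigma\text{ is in }W_e^X\},$$
and put $Y=G$ and $p(e)=q(e)=|\sigma_{e+1}|$.

Finally, let $g(\langle e,k\rangle)$ be $\varphi_e^X(\langle e,k\rangle)+1$ if the computation halts, and $0$ otherwise. Then $w(e,k)=\langle e,k\rangle$ gives $\mathsf{UHYP}$, and $w(e)=\langle e,0\rangle$ gives $\mathsf{UNCS}$. ∎

### Remarks

**Herbrandisation.** The reversal for $\mathsf{U\Pi^0_1G}$ assumes that $\Phi$ is correct only at $f_h$. It therefore proves the Herbrandisation of [S, §4.2] for the corrected principle, with a one-element list of instances. If $\Phi$ and $h$ are standard, then so are $f_h$ and $b(h)$, being given by terms. So a standard $h$ with a zero has a standard zero. This is the corresponding nonstandard implication to $\Pi^0_1$-transfer.

**$\Xi$ cannot be omitted for $\mathsf{UNCS}$.** In the full type structure, $\mathsf{UNCS}$ has a solution $\Phi$ with $w(e)=e$ and $g\le1$, and this $\Phi$ is majorizable. Every closed term of Gödel's $T$ is majorizable [H], so any $t(\Phi)$ of type 2 is bounded on binary sequences. No search operator is bounded there.

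**A pattern for later use.** The last step of the $\mathsf{UNCS}$ reversal shows the following.

> $(*)$ Suppose $X_h$ agrees with $X$ below $m$ whenever $\neg Z_h(m)$. If $\Phi(X_h)$ and $\Phi(X)$ differ below $k$, then $Z_h(\Xi(X_h,X,k))$.

## 4. Why the corrections are needed

The full type structure is a model of $\mathsf{RCA}_0^\omega+(\mu^2)$. The Kleene–Kreisel continuous functionals form a model of $\mathsf{RCA}_0^\omega+\neg(\mu^2)$; see [K]. So a principle that is provable or refutable in $\mathsf{RCA}_0^\omega$ is not equivalent to $(\mu^2)$ over it.

**Proposition 2.** *In $\mathsf{RCA}_0^\omega$, Principle 3.2 of [S] is provable and Principle 3.7 is refutable. Hence Theorems 3.3 and 3.8 of [S] are false as printed.*

*Proof.* Principle 3.2 is $\mathsf{U\Pi^0_1G}$ with an additional input $g$, assumed to satisfy $\tau\preceq g(i,\tau)\in D_i^f$ for all $i,\tau$. Replace the search in (1) by
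$$\sigma_{i+1}=g(i,\sigma_i0).$$
This defines the required functional by primitive recursion, without $\mu$. It is the familiar computable Baire category construction; compare [BHK].

(Allowing $g$ to return non-binary strings does not help. The principle is then refuted by taking $g(i,\tau)=\tau*\langle i+2\rangle$ and $D_i$ the range of $g(i,\cdot)$, since no sequence meets both $D_0$ and $D_1$.)

Principle 3.7 requires one $Y$, depending only on $X$, to meet or avoid
$$S_f^X=\{\sigma:\exists\tau\ f(\sigma,\tau,X{\restriction}|\tau|)=0\}$$
for *every* function $f$. Given $Y$, choose $f$ with $f(\sigma,\tau,\rho)=0$ exactly when $\sigma\not\prec Y$. Then $S_f^X$ is dense and contains no initial segment of $Y$, so both alternatives fail. ∎

The faulty step in the proof of [S, Theorem 3.3] is the claim that $g_0$ still witnesses density for $f_0$. The sets $D_i^{f_0}$ omit all initial segments of the original generic, including the short ones that $g_0$ still returns.

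The classification of $\Pi^0_1$-genericity does not depend on our particular correction. It also holds for two weaker versions.

**Proposition 3.** *Over $\mathsf{RCA}_0^\omega$, each of the following variants of $\exists\Phi\,\mathsf{U\Pi^0_1G}(\Phi)$ is equivalent to $(\mu^2)$, the first one explicitly.*

*(a) $\Phi$ also receives $g$, where $g(i,\tau)$ lists two extensions of $\tau$, at least one of which lies in $D_i^f$.*

*(b) $\Phi$ receives only $f$ and returns only a $G$ meeting all $D_i^f$, without $w$.*

*Proof.* Both follow explicitly from $(\mu^2)$ by Theorem 1.

(a) Fix $g(i,\tau)=(\tau0,\tau1)$, and let $\rho$ be the value $w(0)$ returned for $f\equiv1$. Let $f_h(k,i,\sigma)$ be $0$ if $h(k)=0$ and $\sigma=\rho$, and $1$ otherwise. At most one string is excluded, so $g$ remains valid. If $h$ has a zero, $w(0)$ must change. Apply $(*)$.

(b) We may assume that $\Phi(f)$ is always binary. Define recursively
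$$f_s(k,i,\sigma)=\begin{cases}0&\text{if }k<s\text{ and }\sigma\preceq\rho_k,\\1&\text{otherwise,}\end{cases}\qquad \rho_s=\Phi(f_s){\restriction}s.$$
Define $f$ in the same way without the condition $k<s$, and let $G=\Phi(f)$. Each $D_i^f$ is the set $D$ of strings that are not a prefix of any $\rho_k$.

Suppose that, for each $m$, we have $G{\restriction}m\preceq\rho_s$ for all large $s$. Then $G$ does not meet $D$. But $D$ is dense. Indeed, any string extends to some $\tau\not\prec G$. There is $s_0$ such that no $\rho_s$ with $s\ge s_0$ extends $\tau$, and then $\tau0^{s_0}\in D$. This contradicts the assumption on $\Phi$.

So for some $m$ the set $S=\{s:\Phi(f_s){\restriction}m\ne G{\restriction}m\}$ is infinite. We finish with Grilliot's trick. Let $f^h(k,i,\sigma)$ be $1$ if some $s\le k$ in $S$ satisfies $Z_h(s)$, and $f(k,i,\sigma)$ otherwise. If $h$ has no zero, then $f^h=f$. Otherwise $f^h=f_s$ for some $s\in S$. By extensionality, $h$ has a zero exactly when $\Phi(f^h){\restriction}m\ne G{\restriction}m$. Applying $\mathsf{QF\text{-}AC}^{1,0}$ to
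$$\forall h\,\exists n\,\big(\Phi(f^h){\restriction}m\ne G{\restriction}m\to h(n)=0\big)$$
gives $\mu$. ∎

## 5. The six further principles

The uniform versions of $\mathsf{KPT}$, $\mathsf{FIP}$, $\mathsf{SADS}$, $\mathsf{AMT}$, $\mathsf{AST}$ and $\mathsf{OPT}$ are not written out in [S], which mostly appeals to the uniformity of proofs in the literature. We fix precise versions and argue directly.

**Theorem 4.** *Each uniform principle specified below is explicitly equivalent to $(\mu^2)$, with the terms verified in $\mathsf B$.*

In each construction from $\mu$, every choice is the least witness of an arithmetical condition, as in (1). In each reversal we again assume that $h$ has a zero.

### Kleene–Post

*Given $X$, return $g_0,g_1,w_0,w_1$ with $g_j(w_j(e))\ne\varphi_e^{X\oplus g_{1-j}}(w_j(e))$ for all $e$ and $j\le1$.* Thus $X\oplus g_0$ and $X\oplus g_1$ are Turing incomparable.

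The $\mathsf{UNCS}$ reversal applies to $(g_0,w_0)$, using a program that reads only $X$. Conversely, build $g_0,g_1$ by finite extensions. At step $(e,j)$, let $n=w_j(e)$ be the first position where $g_j$ is undefined. If possible, extend $g_{1-j}$ so that $\varphi_e^{X\oplus g_{1-j}}(n)$ halts, and let $g_j(n)$ be its value plus one. Otherwise put $g_j(n)=0$.

This is the usual relativised theorem. The formula printed in [S] asks only that $g_0,g_1$ be incomparable and $X\le_Tg_0\oplus g_1$, and that is too weak. To see this, run the construction without $X$ in the oracles, keeping both finite sequences of equal length between steps. At step number $s$, after defining $g_j(n)$, append zeros to $g_j$ until it is at least as long as $g_{1-j}$. Then append $X(s)+1$, and pad $g_{1-j}$ with zeros. The first nonzero entry of $g_j$ after position $n$ reveals $X(s)$ and the next $n$, so $X\le_Tg_0\oplus g_1$. All outputs and witnesses are continuous in $X$. This version therefore holds in the continuous functionals, where $(\mu^2)$ fails.

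### Finite intersection

*Given sets $A_i$, not all empty, return a maximal index set $I$ such that $(A_i)_{i\in I}$ has the finite intersection property.* This is the form used in [S, Remark 3.9], following [DM].

Let $A_j=\{j\}\cup\{n+2:h(n)=0\}$ for $j\le1$, and let the other sets be empty. Then $I=\{0,1\}$, which is impossible for the instance given by $h\equiv1$. Apply $(*)$ with $k=2$.

Conversely, put $i$ into $I$ exactly when $A_i$ meets the intersection of the sets already chosen, the empty intersection being $\mathbb N$.

### Stable ascending or descending sequences

*Given a linear order on $\mathbb N$ in which each element has finitely many predecessors or finitely many successors, return an infinite strictly monotone sequence.*

Let $L$ be the order $0<2<4<\dots<5<3<1$, and let $x=\Phi(L)$. Put $U=\{n>\max(x_0,x_1):Z_h(n)\}$. Let $L_h$ agree with $L$ on $U$ and on its complement. Place $U$ below its complement if $x_0<_Lx_1$, and above it otherwise. Since $U$ is cofinite, $L_h$ has type $\omega+\omega^*$, and no infinite $L_h$-monotone sequence begins with $x_0,x_1$. Apply $(*)$ with $k=2$.

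Conversely, suppose infinitely many elements have finitely many predecessors. Each of them has another above it, so recursion gives an ascending sequence. Otherwise infinitely many elements have finitely many successors, and we descend in the same way.

### Atomic models and omitting types

Theories are complete, consistent and deductively closed. Models are given by their elementary diagrams in constants $c_0,c_1,\dots$. An *atom* is a consistent formula that decides every formula in its variables. A theory is *atomic* if every consistent formula is implied by an atom. A partial type is *nonprincipal* if no consistent formula implies all its members. See [HSS].

- $\mathsf{AMT}$: *given an atomic theory, return a model and, for each tuple, an atom it satisfies.*
- $\mathsf{AST}$: *the same, given also a subenumeration of the types, that is, a list of partial types containing an equivalent of each complete type.*
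- $\mathsf{OPT}$: *given a theory and partial types $\Gamma_i$, return a model and, for each nonprincipal $\Gamma_i$ and each tuple of matching length, a member of $\Gamma_i$ false of that tuple.*

The reversals use the elementary, primitive recursive quantifier elimination for $(\mathbb N;\mathrm{Odd},0,1,2,\dots)$.

For $\mathsf{AMT}$ and $\mathsf{AST}$, take the theory of $(\mathbb N;P_0,P_1,\dots)$, where $P_n$ is $\mathrm{Odd}$ if $h(n)=0$ and is empty otherwise. If $h(z)=0$, then the equalities and $P_z$-values of a tuple determine its type. So the theory is atomic, and the types of tuples from $\mathbb N$ list all its types, primitive recursively in $h$. Let $\theta(x)$ be the atom returned for $c_0$. It must mention a nonempty $P_n$, since otherwise it holds of every element and does not decide $P_z(x)$. Let $b(h)$ exceed the indices of all predicates in $\theta$.

For $\mathsf{OPT}$, take the theory of $(\mathbb N;0,1,2,\dots)$. Let $\gamma_n(x)$ be $\bigwedge_{j\le n}x\ne j$, and let every $\Gamma_i$ be $\{\gamma_n:Z_h(n)\}$. This partial type is nonprincipal, because every consistent formula in $x$ holds of some $j$, and $j$ fails $\gamma_n$ for all $n\ge j$. The formula returned for $\Gamma_0$ and $c_0$ is some $\gamma_n$ with $Z_h(n)$. Take $b(h)=n$.

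Conversely, use $\mu$ to run the Henkin construction, deciding each sentence and adding witnesses in turn. Interleave one further step for each tuple $\bar c$, or for each pair $(i,\bar c)$ in the case of $\mathsf{OPT}$. At that step, let $\psi(\bar x)$ say that the finitely many sentences chosen so far can be satisfied with $\bar c=\bar x$. This formula is consistent with the theory. For $\mathsf{AMT}$ and $\mathsf{AST}$, choose an atom $\theta$ implying $\psi$ and add $\theta(\bar c)$. For $\mathsf{OPT}$, if $\Gamma_i$ is nonprincipal, choose $\gamma\in\Gamma_i$ not implied by $\psi$ and add $\neg\gamma(\bar c)$. Consistency is preserved, and the chosen formulas are the required witnesses. ∎
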